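# The Exact Gain Threshold for Patterns in Lateral Inhibition Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady states of a network of identical, mutually inhibiting cells that are constant on the classes of an equitable partition. Rufino Ferreira and Arcak proved that an eigenvalue condition yields a nonhomogeneous steady state when the cells exchange one signal, the contact graph is undirected, and the reduced graph is bipartite. We find the exact threshold without these three hypotheses. For cells with any number of signals, a pattern exists whenever the gain of the cell exceeds $1/\kappa$, where $\kappa$ is determined by the orderings of the classes that the coupling reverses. This threshold is optimal for every graph and every equitable partition. For one signal on an undirected graph, the original condition suffices without bipartiteness. For two signals it can fail.

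## I. Introduction

In lateral inhibition, a cell that moves toward one fate discourages the cells it touches from doing the same. The Notch pathway is the standard example [1]. A basic question is how strong the inhibition must be before a given arrangement of cells is forced to have a nonhomogeneous steady state.

Arcak [2] modeled each cell as an input-output system with a nonincreasing characteristic $T$. He showed that, for monotone cells, the homogeneous state at a fixed point $u^*$ of $T$ is unstable if $\rho(T'(u^*))\lambda<-1$. Here $\rho$ is the spectral radius and $\lambda$ is the least eigenvalue of the coupling matrix. Rufino Ferreira and Arcak [3, Theorem 3.2] proved that an equitable partition of an undirected graph carries a pattern if
$$|T'(u^*)|\,\lambda_r<-1, \tag{1}$$
where $\lambda_r$ is the least eigenvalue of the quotient matrix. They assumed a bipartite reduced graph and a single signal, and left the removal of both assumptions open. Gyorgy and Arcak [4] and Moore, Dale and Woolley [5] later treated several signals, allowing a separate graph for each. They give sufficient conditions for patterns, based on monotone systems theory in [4] and specialized to bilayer tissues in [5].

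In this paper we address both questions of [3], with all signals traveling on one graph. For one signal, an energy function of the classical Hopfield type [6] removes the bipartite assumption. Our main contribution concerns several signals, where the least eigenvalue turns out to be the wrong quantity. We define a number $\kappa$ and prove that a gain above $1/\kappa$ forces a pattern, also on directed graphs. We then construct cells which show that this bound cannot be lowered on any graph.

The key notion is a *reversed order*. An equitable partition is a set of equalities between cells that the steady state map preserves, and a reversed order is a set of inequalities with the same property.

Several of the ingredients have precedents. Orders preserved by a stochastic matrix go back to Daley [7]. Santos, Moura and Xavier [8] constructed a preorder that extends the coarsest equitable partition and is preserved by certain monotone dynamics. Our existence proof uses a standard perturbation from fixed point theory in cones [9]. The converse is in the spirit of Stone–Weierstrass proofs of universality for graph neural networks [10].

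Section II introduces the model. Section III states the main theorem and proves the existence claims, and Section IV computes $\kappa$ in examples. Section V proves optimality. Section VI examines a fixed number of signals.

## II. Lateral Inhibition Model with Several Signals

The contact graph has weights $w_{ij}\ge0$ and is strongly connected. It is *undirected* if $w_{ij}=w_{ji}$. Let $d_i=\sum_jw_{ij}$ and $p_{ij}=w_{ij}/d_i$. Cell $i$ has output $y_i\in\mathbb R^m_{\ge0}$ and input $u_i=\sum_jp_{ij}y_j$, where $m$ is the number of signals.

As in [2], [3], a constant input $u$ drives a cell to a unique steady state, with output $T(u)$. By a *characteristic* we mean a bounded $C^1$ map $T:\mathbb R^m_{\ge0}\to\mathbb R^m_{\ge0}$ whose partial derivatives are all nonpositive. Every such map occurs, for instance for the cell $\dot x=-x+T(u)$, $y=x$. The *gain* of $T$ is
$$\gamma(T)=\min\{\rho(T'(u^*)):T(u^*)=u^*\}.$$
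The fixed points form a nonempty compact set. For $m=1$ there is exactly one, and $\gamma(T)=|T'(u^*)|$.

A partition of the cells into classes $O_1,\dots,O_r$ is *equitable* if $\sum_{b\in O_j}p_{ab}$ has the same value $\bar p_{ij}$ for all $a\in O_i$. The partition into singletons is allowed. Steady states that are constant on classes correspond to solutions of
$$z=\bar P\,T(z),\qquad z\in\mathbb R_{\ge0}^{r\times m}, \tag{2}$$
where $T$ acts on each row of $z$. A *pattern* is a solution whose rows are not all equal.

The quotient matrix $\bar P$ is stochastic and irreducible. Let $\mu>0$ be its stationary distribution, and put $\langle x,y\rangle=\sum_i\mu_ix_iy_i$, with norm $\|\cdot\|$. For matrices we also sum over the columns. If the graph is undirected, then $\mu_i$ is proportional to $\sum_{a\in O_i}d_a$ and $\bar P$ is self-adjoint for this inner product. In that case $\lambda_r$ denotes its least eigenvalue.

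Throughout we write
$$B=-\bar P,$$
and scalar functions act entrywise. To construct cells, we start from a smooth, bounded, nondecreasing $g:\mathbb R^m\to\mathbb R^m$ and set $T(u)=c\mathbf 1-g(u-c\mathbf 1)$ with $c>\sup|g|_\infty$. This is a characteristic, and a shift by $c$ turns (2) into
$$\xi=Bg(\xi). \tag{3}$$

## III. Ordered Steady State Patterns

A preorder $\preceq$ on $\{1,\dots,r\}$, that is, a reflexive and transitive relation, defines the *order cone*
$$K=\{y\in\mathbb R^r:\ y_i\le y_j\text{ whenever }i\preceq j\}.$$
We call the preorder and its cone *reversed* if $BK\subset K$. In words, averaging over neighbors turns nondecreasing vectors into nonincreasing ones.

If $K$ is reversed, so is $-K$, and the subspaces $K-K$ and $L_K=K\cap(-K)$ are invariant under $B$. Let $\kappa(K)$ be the spectral radius of the map induced by $B$ on $(K-K)/L_K$, with $\kappa(K)=0$ if this space is zero. Define
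$$\kappa=\max\{\kappa(K):K\text{ is reversed}\}\in[0,1].$$
We write $K^m$ for the set of $r\times m$ matrices with all columns in $K$.

**Theorem 3.1.** *Consider any equitable partition of a strongly connected contact graph.*

*(a) For every $m$, every characteristic with*
$$\gamma(T)\,\kappa>1$$
*has a pattern. More precisely, $K^m$ contains a pattern for every reversed cone $K$ with $\gamma(T)\kappa(K)>1$.*

*(b) Let $\gamma>0$ and $\gamma\kappa\le1$. Suppose that the graph is undirected or that $-1/\gamma$ is not an eigenvalue of $\bar P$. Then, for some $m$, there is a smooth characteristic of gain $\gamma$ for which (2) has exactly one solution, and that solution is homogeneous.*

*(c) Let the graph be undirected and $m=1$. Then (1) implies that a pattern exists. There are at least two if, in addition, $1/T'(u^*)$ is not an eigenvalue of $\bar P$. If $\gamma>0$ and $\gamma\lambda_r\ge-1$, some scalar characteristic of gain $\gamma$ has no pattern.*

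Thus, on an undirected graph, a gain $\gamma>0$ forces a pattern for all cells if and only if $\gamma\kappa>1$. On a directed graph the same holds with at most $r$ values of $\gamma$ left undecided. Part (c) contains [3, Theorem 3.2].

Part (b) is proved in Section V. For (a) we use the following lemma, stated for unions of cones because Section VI needs that form.

**Lemma 3.2.** *Let $K_1,\dots,K_s$ be order cones such that $\mathcal U=\bigcup_aK_a^m$ satisfies $B\mathcal U\subset\mathcal U$. Let $\beta>0$, and let $\ell$ be a linear functional with $\ell(y)\ge0$ and $\ell(By)=\beta\ell(y)$ for all $y\in\bigcup_aK_a$. Suppose that $\ell(e)>0$ for some $e\in\bigcap_aK_a$. If $\gamma(T)\beta>1$, then $\mathcal U$ contains a pattern.*

*Proof.* Order cones contain $\pm\mathbf 1$, so $\ell(\mathbf 1)=0$ and we may assume $e\in[0,1]^r$. Let $M$ bound the entries of $T$. For $0<\tau\le1$, consider
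$$z\mapsto B(-T(z))+\tau e\mathbf 1_m^{\mathsf T}.$$
If $z\in K_a^m$, then $-T(z)\in K_a^m$, because $-T$ is nondecreasing. Hence this map sends $\mathcal U\cap[0,M+1]^{r\times m}$ into itself. That set is a compact polyhedron, star-shaped about $0$. The Lefschetz theorem (Brouwer's theorem if $s=1$) gives a fixed point $z^\tau$. Along a sequence $\tau\to0$, these points converge to a solution of (2) in $\mathcal U$.

Suppose that all rows of the limit equal $u^*$. Then $T(u^*)=u^*$. The matrix $A=-T'(u^*)$ is nonnegative, so there is a probability vector $q$ with $q^{\mathsf T}A=\rho q^{\mathsf T}$, where $\rho=\rho(A)\ge\gamma(T)$. Choose $\theta<1$ with $\theta\rho\beta>1$.

On a convex neighborhood of $u^*$ in the orthant we have $-T'(u)\ge\theta A$ entrywise. This follows from continuity at the positive entries of $A$, and from $T'\le0$ at the others. Therefore
$$u\mapsto-q^{\mathsf T}T(u)-\theta\rho\,q^{\mathsf T}u$$
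is nondecreasing on that neighborhood. For small $\tau$ in the sequence, write $z=z^\tau\in K_a^m$. Then $-T(z)q-\theta\rho\,zq\in K_a$, and so
$$\ell(zq)=\beta\,\ell(-T(z)q)+\tau\ell(e)>\theta\rho\beta\,\ell(zq).$$
This is impossible, since $\ell(zq)\ge0$. The limit is therefore a pattern. ∎

*Proof of Theorem 3.1(a).* The image of $K$ in $(K-K)/L_K$ is a pointed polyhedral cone with nonempty interior, and $B$ preserves it. A linear map that preserves such a cone has an eigenvector in the cone for its spectral radius, and its adjoint has one in the dual cone [11, Ch. 1, Theorem 3.2]. This gives a functional $\ell$ that is nonnegative and not identically zero on $K$, with $\ell(By)=\kappa(K)\ell(y)$ on $K$. Apply Lemma 3.2 with $s=1$. ∎

*Proof of Theorem 3.1(c).* Extend $T$ to $u<0$ by $T(0)+T'(0)\tanh u$. The extension is nonnegative, so it adds no solutions to (2). With $g(t)=u^*-T(u^*+t)$ and $\gamma=g'(0)$, the patterns correspond to the nonzero solutions of (3).

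Put $\tilde g=g\circ(\mathrm{id}+2g)^{-1}$, which is bounded and $C^1$. The substitution $w=\xi+2g(\xi)$ turns (3) into $w=(B+2I)\tilde g(w)$. Since $B+2I$ is self-adjoint and positive definite, the solutions are the critical points of the coercive function
$$E(w)=\tfrac12\langle w,(B+2I)^{-1}w\rangle-\sum_i\mu_i\int_0^{w_i}\tilde g(t)\,dt .$$
The Hessian at $0$ has the eigenvalues
$$\frac1{2-\lambda}-\frac{\gamma}{1+2\gamma}=\frac{1+\gamma\lambda}{(2-\lambda)(1+2\gamma)},$$
where $\lambda$ runs over the eigenvalues of $\bar P$. By (1), one of them is negative. A global minimizer of $E$ is therefore nonzero and gives a pattern.

If $-1/\gamma$ is not an eigenvalue, then $0$ has index $\pm1$ as a zero of $\nabla E$. An isolated critical point that is a local minimum has index $1$ [12], and $\nabla E$ has degree $1$ on large balls. Since $1\pm1\ne1$, there is a third critical point.

Finally, let $\gamma\lambda_r\ge-1$ and $g=\gamma\tanh$. Then (3) gives $\langle\xi,\tanh\xi\rangle\le\|\tanh\xi\|^2$, which forces $\xi=0$. ∎

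*Example 1: Partitions with Two Classes.* For $r=2$ we have $(By)_2-(By)_1=-\lambda_2(y_2-y_1)$, where $\lambda_2=\bar p_{22}-\bar p_{12}$. If $\lambda_2<0$, both orders of the two classes are reversed and $\kappa=-\lambda_2$. Thus $\gamma(T)\lambda_2<-1$ gives one pattern with $z_1\le z_2$ and another with $z_1\ge z_2$. In particular, the mesh, hexagonal and soccer ball patterns obtained in [3] exist at the same thresholds for any number of signals.

## IV. Computing the Threshold

For undirected graphs, $\kappa$ can be read from the eigenvectors.

**Lemma 4.1.** *Let the graph be undirected. Then $\kappa$ is the largest $\alpha>0$ for which there are a reversed cone $K$ and a vector $v\in K\setminus L_K$ with $\bar Pv=-\alpha v$. If there is no such $\alpha$, then $\kappa=0$.*

*Proof.* Such a $v$ is an eigenvector of $B$ on $(K-K)/L_K$, so $\alpha\le\kappa(K)$. Conversely, if $\kappa(K)>0$, the theorem quoted from [11] gives $y\in K\setminus L_K$ with $By-\kappa(K)y\in L_K$. Subtract from $y$ its orthogonal projection onto $L_K$, obtaining $v\in K\setminus L_K$. Then $Bv-\kappa(K)v$ lies in both $L_K$ and $L_K^\perp$, so it vanishes. ∎

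Call a set $U$ of classes an *up-set* of $K$ if its indicator $\mathbf 1_U$ belongs to $K$. Superlevel sets of members of $K$ are up-sets. Hence, for reversed $K$,
$$\text{if $U$ is an up-set, so is every sublevel set of }\bar P\mathbf 1_U. \tag{4}$$
If $U$ and its complement are both up-sets, then $\mathbf 1_U\in L_K$. In the undirected case, the invariant subspace $L_K$ then contains every eigenvector that has a simple eigenvalue and is not orthogonal to $\mathbf 1_U$.

*Example 2: Odd Cycles.* Take a cycle of odd length $N$, partitioned into singletons, and place cell $j$ at the angle $\theta_j=j(\pi-\pi/N)$. A cell at angular distance $\varphi$ from $0$ has neighbors at distances $\pi-\varphi-\pi/N$ and $\min(\pi-\varphi+\pi/N,\ \pi-\pi/N)$. Both are nonincreasing in $\varphi$, so the preorder by $\cos\theta_j$ is reversed. The vector $(\cos\theta_j)$ belongs to the least eigenvalue $-\cos(\pi/N)$. Hence $\kappa=\cos(\pi/N)$, and the eigenvalue condition is valid for any number of signals.

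*Example 3: Two Cliques with a Common Vertex.* Glue complete graphs on four and three vertices at one vertex. The classes are the rest of the first clique, the common vertex, and the rest of the second. Then
$$\bar P=\begin{bmatrix}2/3&1/3&0\\3/5&0&2/5\\0&1/2&1/2\end{bmatrix}.$$
The only negative eigenvalue is $\lambda_3\approx-0.407$, with eigenvector $v\approx(1,-3.22,1.78)$. A reversed cone that contains $v$ has the up-set $\{3\}$. Since $\bar P\mathbf 1_{\{3\}}=(0,\frac25,\frac12)$, it also has the up-set $\{1,2\}$. Thus $v\in L_K$, and $\kappa=0$.

The reduced graph is a path, so it is bipartite, and [3] gives a pattern for one signal at every gain above $2.46$. For cells with arbitrarily many signals, no gain forces a pattern on this partition.

*Example 4: Two Triangles Joined by a Path.* Take the graph of [3, Example 5], with triangles $\{1,2,3\}$ and $\{6,7,8\}$ and the path $3,4,5,6$. Partition it into singletons. The distinct eigenvalues are $1$, $\pm\frac12$ and the roots of $4\lambda^3-3\lambda=\frac13$. The only one below $-\frac12$ is the simple eigenvalue $\lambda_8\approx-0.804$, with
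$$v\approx(1,\,1,\,-2.61,\,4.29,\,-4.29,\,2.61,\,-1,\,-1).$$
If a reversed cone contains $v$, then $\{4,6\}$ is an up-set, and (4) gives in turn
$$\{1,2,3,4,6\},\ \{4,6,7,8\},\ \{1,2,3,4\},\ \{6,7,8\},\ \{1,2,3,4,5\},\ \{5,6,7,8\}.$$
The indicator of $\{1,2,3,4\}$ therefore lies in $L_K$. It is not orthogonal to $v$, so $v\in L_K$. On the other hand, $\{3,6\}$ and its complement form an equitable partition with eigenvalue $-\frac12$. Hence $\kappa=\frac12$.

The threshold is about $1.244$ for one signal and exactly $2$ for arbitrary cells. For each gain in $[1.25,2]$ there is a cell $\dot x=-x+T(u)$ for which the whole network has a single steady state, and that state is unstable.

## V. Cells without Patterns

We now prove Theorem 3.1(b). If $\gamma\le1$, take $g=\gamma\tanh$. Then (3) gives $|\xi|_\infty\le\tanh|\xi|_\infty$, so $\xi=0$.

Assume from now on that $\gamma>1$, so that $\kappa<1$. Then $-1$ is not an eigenvalue of $\bar P$. Indeed, a real eigenvector $v$ for $-1$ would have entries of constant modulus, by irreducibility. The set $K=\mathbb R\mathbf 1+\mathbb R_{\ge0}v$ would then be a reversed order cone with $\kappa(K)=1$.

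Let $\Pi$ be the spectral projection of $B$ onto the generalized eigenspaces of its real eigenvalues greater than $\kappa$. It can be written as $\Pi=q(B)$, where $q$ is a real polynomial that vanishes at all other eigenvalues of $B$.

The cell will have two main signals $x=(x^1,x^2)\in\mathbb R^{r\times2}$. Auxiliary signals will rotate $\Pi x$ in the plane of these two signals, which prevents the modes in the range of $\Pi$ from settling.

### A. Maps Computed by Auxiliary Signals

Fix a cube $Q=[-M,M]^{r\times2}$. Let $\mathcal F$ be the smallest set of maps $Q\to\mathbb R^r$ that contains $x\mapsto x^1$ and $x\mapsto x^2$ and is closed under
$$f\mapsto Bf\qquad\text{and}\qquad(f_1,\dots,f_n)\mapsto\phi(f_1,\dots,f_n),$$
where $\phi:\mathbb R^n\to\mathbb R$ is smooth and nondecreasing. Its uniform closure $\overline{\mathcal F}$ is closed under $B$ and, by mollification, under all continuous nondecreasing $\phi$. In particular, it contains the constant maps $x\mapsto b\mathbf 1$ and is closed under nonnegative combinations, maxima and minima.

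We use the lattice form of the Stone–Weierstrass theorem [13]. Let $\mathcal L$ be a family of continuous real functions on a compact metric space $Y$, closed under maxima and minima. If a continuous $h$ agrees at each pair of points with some member of $\mathcal L$, then $h$ is a uniform limit of members of $\mathcal L$. If $Y$ is finite, then $h\in\mathcal L$. This has the following consequence.

> **(SW)** Suppose also that $\mathcal L$ is nonempty and closed under $f\mapsto af+b$ for $a\ge0$ and $b\in\mathbb R$. Write $y\preceq y'$ if $f(y)\le f(y')$ for all $f\in\mathcal L$. Then the conclusion holds for every continuous $h$ that is nondecreasing for $\preceq$.

Indeed, if $h(y)=h(y')$, a constant interpolates $h$. If $h(y)>h(y')$, some $f\in\mathcal L$ has $f(y)>f(y')$, and a suitable $af+b$ interpolates $h$.

**Lemma 5.1.** *The maps $x\mapsto\pm\Pi x^k$, $k=1,2$, belong to $\overline{\mathcal F}$. If $f\in\overline{\mathcal F}$ and $t:\mathbb R\to\mathbb R_{\ge0}$ is Lipschitz, then $x\mapsto t(\|x\|^2)f(x)$ belongs to $\overline{\mathcal F}$.*

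*Proof. Step 1: one input at a time.* Fix $x\in Q$. By (SW) on $\{1,\dots,r\}$, the set $K_x=\{f(x):f\in\overline{\mathcal F}\}$ is an order cone. It is reversed and contains $x^1$ and $x^2$. The eigenvalues of $B$ on $(K_x-K_x)/L_{K_x}$ have modulus at most $\kappa$, so $q$ vanishes at all of them. The map induced there by $\Pi$ is thus both nilpotent and idempotent, hence zero. Therefore
$$\pm\Pi x^k\in K_x. \tag{5}$$

*Step 2: averages.* Since $-1$ is not an eigenvalue of $\bar P$, the eigenvalue $1$ of the stochastic matrix $B^2$ is simple. Hence $\frac1n\sum_{j<n}B^{2j}\to\mathbf 1\mu^{\mathsf T}$. Also $B\mathbf 1=-\mathbf 1$. It follows that
$$\pm(\mu^{\mathsf T}f)\mathbf 1\in\overline{\mathcal F}\qquad\text{for all }f\in\overline{\mathcal F}. \tag{6}$$

*Step 3: all inputs together.* Regard $\overline{\mathcal F}$ as a family of real functions on $\{1,\dots,r\}\times Q$, with the preorder of (SW). Suppose that $(i,x)\preceq(j,\tilde x)$. By (6), $\mu^{\mathsf T}f(x)=\mu^{\mathsf T}f(\tilde x)$ for all $f\in\overline{\mathcal F}$. Applying this to $\max(f_1,f_2)$ and $\min(f_1,f_2)$ gives
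$$\mu^{\mathsf T}|f_1(x)-f_2(x)|=\mu^{\mathsf T}|f_1(\tilde x)-f_2(\tilde x)|.$$
So two members of $\overline{\mathcal F}$ that agree at $x$ also agree at $\tilde x$.

Let $\sigma=\pm1$. By (5), some $f\in\overline{\mathcal F}$ has $f(x)=\sigma\Pi x^k$. Write $\sigma q=q_1-q_2$, where $q_1,q_2$ have nonnegative coefficients. The maps $y\mapsto f(y)+q_2(B)y^k$ and $y\mapsto q_1(B)y^k$ lie in $\overline{\mathcal F}$ and agree at $x$. They therefore agree at $\tilde x$, which means $f(\tilde x)=\sigma\Pi\tilde x^k$. Thus
$$(\sigma\Pi x^k)_i=f_i(x)\le f_j(\tilde x)=(\sigma\Pi\tilde x^k)_j,$$
and (SW) proves the first claim.

*Step 4: products.* The function $s^2$ is a difference of two continuous nondecreasing functions, so (6) gives $\pm\|x\|^2\mathbf 1\in\overline{\mathcal F}$. Let $c$ be bounded, continuous and nondecreasing, and equal to the identity on the values of $f$. For large $\Lambda$, the function
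$$(a,b,s)\mapsto t(a)c(s)+\Lambda(a+b)$$
is nondecreasing. Evaluate it at $(\|x\|^2\mathbf 1,-\|x\|^2\mathbf 1,f(x))$. ∎

### B. A Map with a Single Fixed Point

Identify $x$ with $x^1+\mathrm ix^2\in\mathbb C^r$, and let $\tanh$ act separately on real and imaginary parts. Choose $\gamma_0\in(0,\gamma)$ so that $I-tB$ is invertible for all $t\in[\gamma_0,\gamma)$. For $0\le t\le\gamma$, put
$$\epsilon(t)=t\max(\gamma_0-t,0),\qquad H_t(x)=t\tanh x+\mathrm i\,\epsilon(t)\,\Pi x.$$

**Lemma 5.2.** *There is $\delta>0$ such that $x\ne BH_t(x)$ whenever $0<\|x\|\le\delta$ and $0\le t\le\gamma$.*

*Proof.* Otherwise there are nonzero $x_n\to0$ with $x_n=BH_{t_n}(x_n)$. Passing to a subsequence, $t_n\to t$ and $x_n/\|x_n\|\to v$. Then $v$ lies in the kernel of $I-tB-\mathrm i\epsilon(t)B\Pi$.

The eigenvalues of this matrix are $1-(t+\mathrm i\epsilon(t))\beta$ for the real eigenvalues $\beta>\kappa$ of $B$, and $1-t\beta$ for the other eigenvalues $\beta$. Suppose that $t<\gamma$. A number of the first kind vanishes only if $\epsilon(t)=0$ and $t\beta=1$, which the choice of $\gamma_0$ excludes. A number of the second kind cannot vanish, since that would give $\beta=1/t>1/\gamma\ge\kappa$.

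Hence $t=\gamma$ and $v=\gamma Bv$. By the hypothesis of (b), the graph is then undirected. For large $n$ we have $x_n=t_nB\tanh x_n$. Taking the real inner product with $v$ gives
$$\Big(\frac\gamma{t_n}-1\Big)\langle v,x_n\rangle=\langle v,\tanh x_n-x_n\rangle=-\frac{\|x_n\|^3}{3}\Big(\sum_{i,k}\mu_i(v_i^k)^4+o(1)\Big).$$
For large $n$ the left side is nonnegative and the right side is negative, a contradiction. ∎

Choose a Lipschitz function $t:\mathbb R\to[0,\gamma]$ that equals $\gamma$ on $(-\infty,\delta^2/4]$ and $0$ on $[\delta^2,\infty)$. Define
$$H(x)=H_{t(\|x\|^2)}(x).$$
Then $H=\gamma\tanh$ for $\|x\|\le\delta/2$, and $H=0$ for $\|x\|\ge\delta$. The only solution of $x=BH(x)$ is $0$. By Lemma 5.1, both real columns of $H$ lie in $\overline{\mathcal F}$ for every cube $Q$.

### C. Construction of the Cell

Take $M\ge\sup|H|_\infty+2$, where $|\cdot|_\infty$ is the largest absolute value of a real entry. By compactness, there is $\eta\in(0,\frac13)$ with
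$$|x-BH(x)|_\infty\ge4\eta\qquad\text{for }x\in Q,\ \|x\|\ge\delta/2.$$
Choose $f=(f^1,f^2)$ with $f^k\in\mathcal F$ and $|f-H|_\infty<\eta$ on $Q$. Choose a smooth $\psi$ with $0\le\psi'\le1$, $|\psi|\le2\eta$, and $\psi(s)=s$ for $|s|\le\eta$. Set
$$\hat H(x)=f(x)+\psi\big(\gamma\tanh x-f(x)\big).$$
On $Q$ we have $|\hat H-H|_\infty\le3\eta$, and $\hat H=H$ where $\|x\|\le\delta/2$. Since $B$ does not increase $|\cdot|_\infty$, the only solution of $x=B\hat H(x)$ in $Q$ is $0$.

Now introduce one auxiliary signal for each use of $B$ in the formulas for $f^1$ and $f^2$. This gives smooth nondecreasing functions $\phi_1,\dots,\phi_n,F_1,F_2$ with
$$w^a(x)=B\phi_a\big(x,w^1(x),\dots,w^{a-1}(x)\big),\qquad f^k(x)=F_k\big(x,w^1(x),\dots,w^n(x)\big).$$
Put $m=n+2$, and define $g:\mathbb R^m\to\mathbb R^m$ by
$$g_k(u)=c_0\big(F_k(u)+\psi(\gamma\tanh u_k-F_k(u))\big),\qquad k=1,2,$$
$$g_{a+2}(u)=c_a\big(\phi_a(u_1,\dots,u_{a+1})\big),\qquad a=1,\dots,n.$$
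Here the $c_a$ are smooth, bounded and nondecreasing. The function $c_0$ takes values in $[-M,M]$ and is the identity on $[1-M,M-1]$. For $a\ge1$, $c_a$ is the identity on the values that $\phi_a$ takes in the recursion above as $x$ ranges over $Q$. The map $g$ is smooth and bounded, and it is nondecreasing because $0\le\psi'\le1$.

Let $\xi=(x,w^1,\dots,w^n)$ solve (3). The first two columns give $x\in Q$. The others give $w^a=w^a(x)$, by induction on $a$. Hence $x=B\hat H(x)$, and so $x=0$. Conversely, $x=0$ and $w^a=w^a(0)$ form a solution, and all its rows equal one vector $u^0$.

Finally, $|F_k(u^0)|<\eta$ and $u^0_1=u^0_2=0$. So $g_k(u)=\gamma\tanh u_k$ near $u^0$ for $k=1,2$. The matrix $g'(u^0)$ is therefore lower triangular with diagonal $(\gamma,\gamma,0,\dots,0)$. The associated characteristic has a single fixed point and gain $\gamma$. This proves Theorem 3.1(b). ∎

## VI. Cells with a Fixed Number of Signals

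The number of signals in Section V depends on the graph. We show that two signals can already defeat the eigenvalue condition, but that no fixed number suffices in Theorem 3.1(b).

In both proofs we specify only a symmetric stochastic matrix $\bar P$ with positive entries. Such a matrix is the quotient matrix of an undirected graph without loops: take two cells per class, with weight $\bar p_{ii}$ inside class $i$ and weight $\bar p_{ij}/2$ between cells of classes $i\ne j$.

### A. Two Signals

**Theorem 6.1.** *There are an equitable partition of an undirected graph and a characteristic with $m=2$ such that $\gamma(T)\lambda_r<-1$, all partial derivatives of $T$ are negative, and no pattern exists.*

*Proof.* The classes are the 18 pairs $(\theta,s)$ with $\theta=2\pi j/9$, $0\le j\le8$, and $s\in\{1,2\}$. Consider the mutually orthogonal spaces
$$E_0=\mathbb R\mathbf 1,\quad E_1=\operatorname{span}\{s\cos\theta,\ s\sin\theta\},\quad E_2=\operatorname{span}\{\cos(2\theta+\tfrac{s\pi}2),\ \sin(2\theta+\tfrac{s\pi}2)\},$$
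with orthogonal projections $\Pi_0,\Pi_1,\Pi_2$. Put $\bar P=\Pi_0-\frac16\Pi_1+\frac16\Pi_2$. The entries of $18\Pi_1$ and $18\Pi_2$ have modulus at most $16/5$ and $2$, so $\bar P$ is positive. Its least eigenvalue is $-\frac16$.

On $E=E_0\oplus E_1\oplus E_2$, the operator $D=\partial_\theta$ is skew-adjoint and commutes with $B$. Hence
$$\langle DBy,y\rangle=0\quad(y\in\mathbb R^{18}),\qquad\langle Dx,x-x^3\rangle=0\quad(x\in E). \tag{7}$$
The second identity holds because averaging over the nine angles integrates trigonometric polynomials of degree at most $8$ exactly.

Let $\Psi(x)=\langle x\,Dx,B(x^4)\rangle$, a homogeneous polynomial on $E$. We claim that it has no zero on $E_1\setminus\{0\}$. Take $x=s\cos(\theta+\varphi)$. The cosine and sine of $2\theta+2\varphi+s\pi/2$ form an orthogonal basis of $E_2$, each with squared norm $\frac12$. Their inner products with $x\,Dx$ are $\frac18$ and $\frac12$. Their inner products with $x^4$ are $-2$ and $\frac18$. Since $x\,Dx$ is orthogonal to $E_0\oplus E_1$,
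$$\Psi(x)=-\tfrac16\cdot2\cdot\big(-\tfrac14+\tfrac1{16}\big)=\tfrac1{16}.$$

Choose a smooth, bounded, odd $\sigma$ with $\sigma'>0$, with $|\sigma(t)|<|t|$ for $t\ne0$, and with $\sigma(t)=t-t^3$ near $0$. Let $\chi$ be a smooth compactly supported function on $\mathbb R^2$ that equals $1$ near $0$. For $\epsilon>0$ set
$$G_1=(6+\epsilon)\sigma(x)+\epsilon\chi(x,w)\,xw,\qquad G_2=\epsilon\chi(x,w)\,x^4,$$
and define $g(x+w,x-w)=(G_1+G_2,\,G_1-G_2)$. Each partial derivative of $g$ is $(6+\epsilon)\sigma'(x)/2$ plus an $O(\epsilon)$ term with fixed compact support, so it is positive for small $\epsilon$. Also $\rho(g'(0))=6+\epsilon$. Equation (3) becomes $x=BG_1$, $w=BG_2$.

Suppose that there are nonzero solutions along a sequence $\epsilon\to0$. They are bounded, and any limit satisfies $w=0$ and $x=6B\sigma(x)$. Then $\langle x,\sigma(x)\rangle\le\|\sigma(x)\|^2$, so $x=0$. The solutions thus tend to $0$, and eventually
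$$x=B\big[(6+\epsilon)(x-x^3)+\epsilon xw\big],\qquad w=\epsilon B(x^4),\qquad x\ne0.$$
By (7), pairing the bracket with $Dx$ gives $\epsilon^2\Psi(x)=0$. A limit $v$ of $x/\|x\|$ therefore has $\Psi(v)=0$. But $v=6Bv$, so $v\in E_1\setminus\{0\}$, a contradiction. For small $\epsilon$, the only solution is $0$ and the gain is $6+\epsilon$. ∎

### B. Many Signals

**Theorem 6.2.** *For every $m$ there is an equitable partition of an undirected graph, with $O(m)$ classes and $\lambda_r<0$, such that:*

*(i) every characteristic with at most $m$ signals and $\gamma(T)\lambda_r<-1$ has a pattern;*

*(ii) $\kappa=0$, so that characteristics with more signals and no pattern exist at every positive gain.*

*Proof.* Take a prime $n\equiv1\pmod4$ with $4\cdot72^2m\le n=O(m)$. Let $J$ be the Paley matrix, whose $(k,l)$ entry is the Legendre symbol of $k-l$ modulo $n$, for $1\le k,l\le n$. It is symmetric, has zero row sums, and satisfies $J^2=nI-\mathbf 1\mathbf 1^{\mathsf T}$. Add a zero row and column with index $0$. In $\mathbb R^{n+1}$, with Euclidean norm $|\cdot|_2$ and standard basis $e_0,\dots,e_n$, put
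$$a=(\tfrac n2,1,\dots,1),\qquad R=\frac8nJ-\frac9{\sqrt n}\Big(I-\frac{aa^{\mathsf T}}{|a|_2^2}\Big),\qquad C=\frac1naa^{\mathsf T}+R.$$
Then $Ra=0$, and the eigenvalues of $R$ on $a^\perp$ lie in $[-17/\sqrt n,-1/\sqrt n]$. In particular,
$$|R\delta|_2\le18|\delta|_\infty. \tag{8}$$

For all $k,l\ge1$ there is also a vector $\delta\in\{0,1\}^{n+1}$ with $\delta_0=1$ and
$$(C\delta)_k+(C\delta)_l<0. \tag{9}$$
To see this, add rows $k$ and $l$ of $J$. The result has zero sum, entries of modulus at most $2$, and squared norm at least $2n-4$. Its negative entries therefore sum to at most $-(n-2)/2$. Let $\delta$ be the indicator of their positions together with $0$. The left side of (9) is then at most $3-4(n-2)/n+108n^{-3/2}<0$.

Both (8) and (9) hold with room to spare. We may therefore perturb $R$ slightly, keeping it symmetric with $Ra=0$, so that its eigenvalues on $a^\perp$ are distinct and negative and none of their eigenvectors is orthogonal to $e_0$. We change $C$ accordingly.

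The classes are $k^+$ and $k^-$ for $0\le k\le n$, so $r=2n+2$. Put $(\Delta y)_k=y_{k^+}-y_{k^-}$ and
$$\bar P=\tfrac1r\mathbf 1\mathbf 1^{\mathsf T}-\epsilon\Delta^{\mathsf T}C\Delta,$$
with $\epsilon>0$ so small that $\bar P$ is positive. Writing $\bar y$ for the mean of $y$, we have
$$(By)_{k^\pm}=-\bar y\pm\epsilon(C\Delta y)_k. \tag{10}$$
The only positive eigenvalue of $B$ is $\alpha=2\epsilon|a|_2^2/n=-\lambda_r$. It is simple, has eigenvector $v=\Delta^{\mathsf T}a$, and is strictly dominant on $\mathbf 1^\perp$.

*(i)* For $I\subset\{1,\dots,n\}$ with $|I|\le n/4$, let $K_I$ be the order cone defined by
$$y_{0^-}\le y_i\le y_{0^+}\ \text{ for all classes }i,\qquad y_{k^-}\le y_{k^+}\ \text{ for }k\notin I.$$
Let $y\in K_I$, $\delta=\Delta y$ and $t=a^{\mathsf T}\delta/n$. Then $|\delta|_\infty=\delta_0$ and $t\ge\delta_0/4$. By (8), $C\delta=ta+R\delta$ with $|R\delta|_2\le72t$. Hence
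$$|(C\delta)_k|\le73t\le(n/2-72)t\le(C\delta)_0\qquad(k\ge1),$$
and at most $72^2$ entries of $C\delta$ are negative. By (10), $By\in K_{I'}$ for some $I'$ with $|I'|\le72^2$.

For $m'\le m$ columns, the union of these exceptional sets has at most $n/4$ elements. So $B$ maps $\bigcup_IK_I^{m'}$ into itself. Lemma 3.2 applies with $\ell(y)=v^{\mathsf T}y=nt$, $e=v$ and $\beta=\alpha$.

*(ii)* By Lemma 4.1, it suffices to show that a reversed cone $K$ that contains $v$ also contains $-v$. In its preorder, $i\preceq j$ implies $v_i\le v_j$. In particular, $\{0^+\}$ is an up-set.

Let $k,l\ge1$ be distinct. By (10), for $j\ge1$ the difference between the $k^+$ and $l^+$ entries of $B^j\mathbf 1_{\{0^+\}}$ is a positive multiple of $(e_k-e_l)^{\mathsf T}R^je_0$. This is a nontrivial combination of $j$th powers of distinct negative numbers, so it takes both signs. Thus $k^+$ and $l^+$ are incomparable.

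Consequently $\{j^+:\delta_j=1\}$ is an up-set for every $\delta\in\{0,1\}^{n+1}$ with $\delta_0=1$. Applying $B$ to its indicator and using (9) and (10), we find that $l^-\not\preceq k^+$ for all $k,l\ge1$. Therefore $U=\{0^+,1^-,\dots,n^-\}$ is an up-set.

Let $y\in K$ be $\mathbf 1_U$ minus its mean. Since $v^{\mathsf T}y=-n/2<0$, the vectors $\alpha^{-j}B^jy\in K$ converge to a negative multiple of $v$. Hence $-v\in K$. ∎

## VII. Conclusions

For every equitable partition of a strongly connected graph, the threshold gain for patterns in arbitrary inhibitory cells is exactly $1/\kappa$, which is infinite when $\kappa=0$. Above it, a reversed order also predicts how the signal levels of the classes compare in a pattern. For one signal on an undirected graph with $\lambda_r<0$, the exact threshold is $1/|\lambda_r|$, with no bipartite assumption.

We have not determined the threshold for each fixed $m\ge2$, and Section VI shows that neither formula gives it in general. Our construction gives no explicit bound on the number of signals, and it leaves finitely many gains undecided on directed graphs. The results concern the existence of patterns. Their stability requires a separate test, such as the small-gain criterion of [3] for one signal.
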